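# EMBEDDINGS IN ARTINIAN RINGS WITHOUT A BASE FIELD

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $R$ be an arbitrary ring. We show that the Sylvester rank functions on $R$ with values in $\frac1n\mathbb Z$ correspond bijectively to the representations of $R$ of length $n$ over noncommutative Cohen rings, taken up to extension of scalars. This removes the base field from Schofield's theorem. It follows that $R$ embeds in an Artinian ring exactly when one of these rank functions is faithful, and that $R$ then embeds in a quasi-Frobenius ring. In particular, every one-sided Artinian ring is a subring of a quasi-Frobenius ring. The proof rests on the fact that every division ring of prime characteristic has an extension which lifts to characteristic zero.

## 0. INTRODUCTION

Which rings are subrings of Artinian rings? By GOLDIE's theorem the semiprime Noetherian rings are. Chain conditions alone do not suffice, as was shown in [**Small**] for one-sided and in [**DS**] for two-sided Noetherian rings. There is, however, a numerical necessary condition. If $R$ lies in a left Artinian ring $S$ of length $n$, then $X\mapsto \ell(S\otimes_RX)/n$ is a faithful Sylvester rank function on $R$ with values in $\frac1n\mathbb Z$.

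Integer-valued rank functions classify homomorphisms to division rings, by the work of COHN and MALCOLMSON [**Cohn 2**], [**Mal**]. For an algebra over a field, SCHOFIELD proved that rank functions with bounded denominators classify homomorphisms to simple Artinian rings [**Scho**, Theorem 7.12]. For such algebras the necessary condition is therefore sufficient. For applications and related embedding theorems, see [**BS**] and [**BJ**].

Over a general ring, Schofield's theorem reaches only those $\rho$ for which every $\rho(R/mR)$, $m\in\mathbb Z$, is $0$ or $1$; see [**CL**, Theorem 3.5]. Already the normalised length on $\mathbb Z/4$ is excluded. Rank functions on rings of this kind are described in [**JL**]. This leaves open whether every rank function with bounded denominators comes from an Artinian ring, and whether the embedding criterion holds for all rings.

Two earlier results come close. CRAWLEY-BOEVEY showed that such a function always comes from modules of finite length over their endomorphism rings [**CB 1**], [**CB 2**]. This only provides a semiprimary target ring. I also recall a paper of HAJARNAVIS, *Embedding Noetherian rings in Artinian rings*, which extends the embedding criterion to right Noetherian rings. I have not been able to consult it, and it is not used below.

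We answer both questions with no hypothesis on $R$. The role of division rings is taken over by *Cohen rings*, the noncommutative complete discrete valuation rings with uniformiser $p$. Our main theorem **(4.3)** says that a rank function with values in $\frac1n\mathbb Z$ comes from an action of $R$ on modules over Cohen rings, of total length $n$, and that this action is unique up to extension of scalars. The endomorphism rings of these modules are Artinian on both sides. We deduce in **(4.5)** that left Artinian rings, right Artinian rings, quasi-Frobenius rings and endomorphism rings of modules of finite length all have the same subrings. These are the rings with a faithful rank function with bounded denominators.

The method is to enlarge the residue division rings until all consistent systems of linear equations over the original ones have solutions. This is done in section 1. The enlargement removes two kinds of obstruction. In section 2 we lift the enlarged division ring to a Cohen ring $C$. In section 3 we let $C$ act on an injective object, and obtain an exact, length-preserving functor from a category of objects of finite length to $C$-modules. Section 4 applies this to rings. Schofield's theorem is not used, and is recovered as a special case. The last section shows that in **(4.3)** one cannot replace the modules by the regular module of an Artinian ring.

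### 0.0. Definitions and Notations.

#### Rings

Rings have an identity, which subrings share. Modules are left modules unless stated otherwise, and their endomorphisms are written on the right. Length is denoted by $\ell$, and an unadorned $\otimes$ is over $\mathbb Z$. A ring is *quasi-Frobenius* if it is Artinian on both sides and left (equivalently, right) self-injective.

Throughout, $p$ is a prime or zero. For $p>0$, a *Cohen ring of residue characteristic $p$* is a $p$-adically complete and separated ring $C$ in which $p$ is not a zero divisor and for which $\bar C=C/pC$ is a division ring. For $p=0$ it is a division ring $C=\bar C$ of characteristic zero.

Let $p>0$. Every non-zero element of $C$ is a power of $p$ times a unit, so the non-zero one-sided ideals are the $p^iC$. By diagonal reduction of matrices, a module of finite length is a direct sum of modules $C/p^iC$. By BAER's criterion, $C/p^iC$ is self-injective.

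A homomorphism $C_1\to C_2$ of Cohen rings with the same $p$ makes $C_2$ torsion-free, hence flat, over $C_1$, and $C_2\otimes_{C_1}\bar C_1=\bar C_2$. So extension of scalars is exact and preserves length.

We use the following theorems of COHN.

(C1) Any set of division rings of the same characteristic can be embedded in one division ring [**Cohn 1**, §5.3].

(C2) A filtered ring with weak algorithm is a free ideal ring, and a free ideal ring embeds in a division ring [**Cohn 2**, §§2.4, 7.5].

The weak algorithm is a condition on the associated graded ring. It says that if non-zero homogeneous elements $a_1,\dots,a_r$, listed by non-decreasing degree, are right linearly dependent, then one of them is a right linear combination of its predecessors.

#### Bimodules

Let $K$ and $L$ be division rings of the same characteristic. A $K$-$L$-bimodule is a module over $K\otimes L^{\rm op}$. If $K'\subset K$ and $L'\subset L$ are division subrings, then $K\otimes L^{\rm op}$ is free over $K'\otimes L'^{\rm op}$ on either side. By adjunction:

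(0.0.1) *An injective $K$-$L$-bimodule remains injective as a $K'$-$L'$-bimodule, and an injective cogenerator remains a cogenerator.*

For a $K$-bimodule $M$, we write $H^i(K,M)=\operatorname{Ext}^i_{K\otimes K^{\rm op}}(K,M)$ for Hochschild cohomology over the prime field. It is computed by the multi-additive maps $K^i\to M$, with the usual coboundary $\delta$. The next lemma adapts the classical argument of [**Hoch**].

**0.1. Lifting Lemma.** *Let $C$ be a Cohen ring of residue characteristic $p$. Let $B$ be a ring in which $p$ is nilpotent, and $J$ an ideal with $J^2=0=pJ$. Let $\theta:C\to B/J$ be a homomorphism, through which $J$ becomes a $\bar C$-bimodule.*

(i) *If $H^2(\bar C,J)=0$, then $\theta$ lifts to a homomorphism $C\to B$.*

(ii) *If $H^1(\bar C,J)=0$, then any two liftings are conjugate under $1+J$.*

*Proof.* There is an additive lifting $\sigma:C\to B$. Indeed, for $p=0$ all the rings are $\mathbb Q$-algebras. For $p>0$, choose $m$ with $p^mB=0$ and use that $C/p^mC$ is free over $\mathbb Z/p^m$.

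The biadditive map $\sigma(xy)-\sigma(x)\sigma(y)$ takes values in $J$. As $pJ=0$, it is defined on $\bar C\times\bar C$, and it is a cocycle by associativity. If it equals $\delta t$, then $\sigma+t$ is multiplicative. This map sends $1$ to an idempotent in $1+J$, that is, to $1$. This proves (i).

The difference of two liftings is a derivation $\bar C\to J$. If it has the form $x\mapsto xh-hx$, then conjugation by $1+h$ carries one lifting to the other. ∎

## 1. LINEAR EQUATIONS OVER DIVISION RINGS

**1.1. Lemma.** *Let $K$ be a division ring and $M$ a $K$-bimodule containing $K$ as a sub-bimodule. Then there is a division ring $K'\supset K$ and a bimodule embedding $M\to K'$ which is the identity on $K$.*

*Proof.* Write $e$ for the element $1\in K\subset M$, and put $\bar M=M/K$. All tensor powers in this proof are over $K$. Let $A$ be the tensor ring $T_K(M)$ modulo the relation $e=1$, filtered by the images $A_i$ of the $M^{\otimes i}$. There is a natural surjection

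$$(1)\qquad T_K(\bar M)\longrightarrow\operatorname{gr}A .$$

For each $i\ge0$, choose a left $K$-linear map $s_i:M\otimes_K\bar M^{\otimes i}\to\bar M^{\otimes i}$ with $s_i(e\otimes y)=y$. The rule

$$m\cdot y=\bar m\otimes y+s_i(m\otimes y)\qquad(m\in M,\ y\in\bar M^{\otimes i})$$

makes $T_K(\bar M)$ an $A$-module. The component of degree $i$ of $m_1\cdots m_i\cdot1$ is $\bar m_1\otimes\dots\otimes\bar m_i$, whereas elements of $A_{i-1}\cdot1$ have no component of that degree. Hence (1) is bijective. Also $m\mapsto m\cdot1$ is injective, so $M$ embeds in $A$.

By (C2) it remains to check the weak algorithm. Let $\sum_{i\le r}a_ib_i=0$ be a homogeneous relation in $T_K(\bar M)$ in which $a_r$ has the largest degree and $b_r\neq0$ has degree $d$. Choose a left $K$-linear map $f:\bar M^{\otimes d}\to K$ with $f(b_r)=1$. Applying $f$ to the last $d$ tensor factors expresses $a_r$ as a right linear combination of $a_1,\dots,a_{r-1}$. ∎

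**1.2. Definition.** Let $K$ be a division ring, and fix an uncountable regular cardinal $\kappa>|K|$. We define an increasing chain of division rings $D_\alpha$, for $\alpha<\kappa$, starting from $D_0=K$. Given $D_\alpha$, let $E_\alpha\supset D_\alpha$ be an injective cogenerator of the category of $D_\alpha$-bimodules. By **(1.1)** there is a division ring $D_{\alpha+1}$ with

$$D_\alpha\subset E_\alpha\subset D_{\alpha+1}.$$

At limit ordinals we take unions. We call $D=\bigcup D_\alpha=\bigcup E_\alpha$, together with this chain, a *linear closure* of $K$.

**1.3. Proposition.** *Let $D$ be a linear closure of $K$.*

(i) *$D$ is injective as a $K$-bimodule.*

(ii) *Let $L\subset K$ be a division subring, and $P$ a $K$-$L$-bimodule of finite left dimension $m$. Then $D\otimes_KP\cong D^m$ as $D$-$L$-bimodules.*

*Proof.* (i). A left ideal of $K\otimes K^{\rm op}$ has fewer than $\kappa$ elements. A homomorphism from it to $D$ therefore takes values in some $E_\alpha$, which is injective by (0.0.1). Now apply BAER's criterion.

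(ii). We prove the following by induction on $m$, for all $\alpha$ at once. If $P$ is a $D_\alpha$-$L$-bimodule of left dimension $m$, then $D_\beta\otimes_{D_\alpha}P\cong D_\beta^m$ for all large $\beta<\kappa$.

Let $m>0$. By (0.0.1) there is a non-zero bimodule map $P\to E_\alpha$. It induces a surjection

$$f:P_1=D_{\alpha+1}\otimes_{D_\alpha}P\longrightarrow D_{\alpha+1},$$

whose kernel $P'$ has left dimension $m-1$. By induction there is an isomorphism $D_\beta\otimes_{D_{\alpha+1}}P'\to D_\beta^{m-1}$ for some $\beta>\alpha$. By (0.0.1), its restriction to $P'$ extends to a bimodule map $g:P_1\to E_\beta^{m-1}$. The pair $(g,f)$ induces a map

$$D_{\beta+1}\otimes_{D_{\alpha+1}}P_1\longrightarrow D_{\beta+1}^{m-1}\oplus D_{\beta+1},$$

which is bijective by the five lemma. ∎

**1.4. Corollary.** *Let $D$ be a linear closure of $K$, let $L,L'\subset K$ be division subrings, and let $W$ be any $L'$-$L$-bimodule. Let*

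$$J=\operatorname{Hom}_L(D\otimes_{L'}W,\,D)$$

*be the group of right $L$-linear maps, made into a $D$-bimodule by $(afb)(y)=af(by)$. Then $H^i(D,J)=0$ for all $i>0$.*

*Proof.* Put $Y=D\otimes_{L'}W$, and let $P_\bullet\to D$ be a free resolution of $D$-bimodules. Since $Y$ is free both on the left over $D$ and on the right over $L$, the complex $P_\bullet\otimes_DY$ is a free resolution of the $D$-$L$-bimodule $Y$. By adjunction,

$$\operatorname{Hom}_{D\otimes D^{\rm op}}(P_\bullet,J)\cong\operatorname{Hom}_{D\otimes L^{\rm op}}(P_\bullet\otimes_DY,D).$$

Moreover, $Y$ is obtained from $W$ by the flat base change $L'\otimes L^{\rm op}\to D\otimes L^{\rm op}$. Hence

$$H^i(D,J)\cong\operatorname{Ext}^i_{D\otimes L^{\rm op}}(Y,D)\cong\operatorname{Ext}^i_{L'\otimes L^{\rm op}}(W,D).$$

For $i>0$ the last group vanishes, by **(1.3)** and (0.0.1). ∎

## 2. LIFTING TO CHARACTERISTIC ZERO

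**2.1. Definition.** In this section $D=\bigcup_{\alpha<\kappa}D_\alpha$ is a linear closure of $K$. A cochain $f:D^i\to D$ is *bounded* if for every $\alpha<\kappa$ there is a $\beta<\kappa$ with $f(D_\alpha^i)\subset D_\beta$.

**2.2. Lemma.** *Every bounded $3$-cocycle $f$ is the coboundary of a bounded $2$-cochain.*

*Proof.* We construct cochains $g_\alpha:D_\alpha^2\to D$, each extending the earlier ones and each taking values in some $D_\beta$, such that $\delta g_\alpha=f$ on $D_\alpha^3$. Their union is then the required cochain.

The cochain $g_0$ exists because $f(D_0^3)$ lies in some $E_\beta$, which is an injective $D_0$-bimodule. At a limit ordinal we take the union. Its values lie in some $D_\beta$, since $\kappa$ is regular.

Suppose $g_\alpha$ is given. Choose $\beta>\alpha$ such that $E_\beta$ contains $f(D_{\alpha+1}^3)$ and $g_\alpha(D_\alpha^2)$. By (0.0.1), the bimodule $E_\beta$ is injective over both $D_{\alpha+1}$ and $D_\alpha$. Hence there is an $h:D_{\alpha+1}^2\to E_\beta$ with $\delta h=f$ on $D_{\alpha+1}^3$. On $D_\alpha^2$, the difference $g_\alpha-h$ is a cocycle, so it equals $\delta t$ for some $t:D_\alpha\to E_\beta$. Extend $t$ to a map $D_{\alpha+1}\to E_\beta$, linear over the prime field, and put $g_{\alpha+1}=h+\delta t$. ∎

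We can now carry out the obstruction calculus of [**Ger**] with bounded cochains.

**2.3. Theorem.** *A linear closure $D$ of a division ring is the residue ring of a Cohen ring.*

*Proof.* We may assume that the characteristic $p$ is positive. Choose an $\mathbb F_p$-basis of $D$ which contains a basis of each $D_\alpha$. Let $V$ be the free abelian group on this basis, and $V_\alpha$ the direct summand corresponding to $D_\alpha$. Thus $V/pV=D$. Define bounded multi-additive maps on $V$ by means of the $V_\alpha$. By lifting coordinates, and lifting zero to zero, we can lift any bounded cochain on $D$ to a bounded map on $V$.

We construct bounded biadditive products $\mu_j$ on $V$, for $j\geq1$, such that $\mu_j$ is associative modulo $p^j$ and $\mu_{j+1}\equiv\mu_j \bmod p^j$. Let $\mu_1$ be a bounded lifting of the product of $D$.

Given $\mu_j$, write it as juxtaposition and put $a(x,y,z)=(xy)z-x(yz)$. This map is bounded and divisible by $p^j$. Like the associator of any biadditive product, it satisfies

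$$w\,a(x,y,z)-a(wx,y,z)+a(w,xy,z)-a(w,x,yz)+a(w,x,y)\,z=0 .$$

So $p^{-j}a$ induces a bounded $3$-cocycle on $D$. By **(2.2)**, this cocycle equals $\delta g$ with $g$ bounded. Let $\tilde g$ be a bounded lifting of $g$, and set $\mu_{j+1}=\mu_j+p^j\tilde g$. Modulo $p^{j+1}$, the associator of $\mu_{j+1}$ is

$$a(x,y,z)-p^j\big(x\tilde g(y,z)-\tilde g(xy,z)+\tilde g(x,yz)-\tilde g(x,y)z\big),$$

which is zero.

The $\mu_j$ define an associative product on $C=\varprojlim V/p^jV$. The group $C$ is $p$-adically complete and has no $p$-torsion, and $C/pC=D$ as rings.

It remains to find an identity. Let $u\in C$ lift $1\in D$. Left multiplication by $u$ is the identity modulo $p$, hence bijective. Choose $e$ with $ue=u$. Then $u(ex)=ux$, so that $ex=x$ for all $x$. In the same way there is a right identity, and the two coincide. ∎

**2.4. Corollary.** *Let $C$ be a Cohen ring whose residue ring $D$ is a linear closure of $K$. If $C_1$ is a Cohen ring with $\bar C_1\subset K$, then the inclusion $\bar C_1\subset D$ lifts to a homomorphism $C_1\to C$.*

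*Proof.* Assume $p>0$. The kernel of $C/p^{j+1}C\to C/p^jC$ is isomorphic to $D$ as a bimodule, and $H^2(\bar C_1,D)=0$ by **(1.3)** and (0.0.1). Apply **(0.1)** for $j=1,2,\dots$ and pass to the limit. ∎

## 3. LENGTH CATEGORIES

**3.1. Notation.** A *length category* is an essentially small abelian category $\mathcal A$ in which every object has finite length. In this section morphisms are composed from right to left. The letters $T$ and $U$ run over representatives of the simple objects, and $K_T$ is the division ring $\operatorname{End}(T)$.

We say that $\mathcal A$ has *characteristic $p$* if all the $K_T$ do. By FITTING's lemma, applied to multiplication by the primes, every length category is a direct sum of length categories $\mathcal A_p$ of characteristic $p$.

A *weight* on $\mathcal A$ is an integer-valued function $\lambda$ on objects which is additive on short exact sequences and positive on non-zero objects. Length is an example.

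Let $\mathcal G$ be the category of left exact contravariant functors from $\mathcal A$ to abelian groups. We need the following facts from [**Gab**, Chapters II and IV]. It is a Grothendieck category, and the Yoneda embedding identifies $\mathcal A$ with its objects of finite length. Every object is the union of its subobjects of finite length. Direct sums of injective objects are injective, and the injective objects are precisely the exact functors.

For $X\in\mathcal G$, let $E(X)$ be its injective hull and $0=X_0\subset X_1\subset\cdots$ its socle series. Then $X=\bigcup X_j$, and the socle $X_1$ is essential in $X$. For semisimple objects $Z$ and $Z'$ we have

$$(3.1.1)\qquad \operatorname{Hom}(Z',Z)=\prod_T\operatorname{Hom}_{K_T}\big(\operatorname{Hom}(T,Z'),\operatorname{Hom}(T,Z)\big).$$

**3.2. Proposition.** *Let $\mathcal A$ have characteristic $p$, and let $\lambda$ be a weight on it. Let $K$ be a division ring containing all the $K_T$, and $C$ a Cohen ring whose residue ring $D$ is a linear closure of $K$. Let $I\in\mathcal G$ be injective, with given isomorphisms of right $K_T$-spaces*

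$$\operatorname{Hom}(T,I)\cong D^{\lambda(T)} .$$

*Let $\theta_1:C\to\operatorname{End}(I_1)$ be the action given, through (3.1.1), by left multiplication. Then $\theta_1$ extends to an action $C\to\operatorname{End}(I)$. Any two extensions are conjugate by an automorphism of $I$.*

*Proof.* Fix $j\geq1$. Since $I$ is injective and its socle series is stable under endomorphisms, the restriction maps

$$\operatorname{End}(I)\to\operatorname{End}(I_{j+1})\to\operatorname{End}(I_j)$$

are surjective. The kernel of the second is

$$J_j=\operatorname{Hom}(I_{j+1}/I_j,\,I_1).$$

We have $J_j^2=0=pJ_j$, and $p^{j+1}$ annihilates $I_{j+1}$. In order to apply **(0.1)**, we determine $J_j$ as a bimodule.

For a semisimple object $Z$, put $\Phi(Z)=E(Z)_{j+1}/E(Z)_j$. A morphism $Z\to Z'$ extends to the injective hulls. The difference of two extensions vanishes on the socle, and so maps $E(Z)_{j+1}$ into $E(Z')_j$. Thus $\Phi$ is a well-defined additive functor on semisimple objects. It commutes with direct sums, because injective hulls and socle series do.

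Let $W_{U,T}$ be the $K_U$-$K_T$-bimodule $\operatorname{Hom}(T,\Phi(U))$. Consider the natural map

$$(1)\qquad \bigoplus_U\operatorname{Hom}(U,Z)\otimes_{K_U}W_{U,T}\longrightarrow\operatorname{Hom}(T,\Phi(Z)),\qquad f\otimes w\mapsto\Phi(f)\circ w .$$

It is bijective when $Z$ is simple, and both sides commute with direct sums. So it is bijective for every semisimple $Z$.

Now let $\theta_j:C\to\operatorname{End}(I_j)$ be any action extending $\theta_1$. In the resulting bimodule structure on $J_j$, an element $c$ acts on the left through $\theta_1(c)$. It acts on the right through the endomorphism $\Phi(\theta_1(c))$ of $I_{j+1}/I_j=\Phi(I_1)$. Using (3.1.1), and (1) with $Z=I_1$, we obtain an isomorphism of $D$-bimodules

$$J_j\cong\prod_{T,U}\operatorname{Hom}_{K_T}(D\otimes_{K_U}W_{U,T},\,D)^{\lambda(U)\lambda(T)} .$$

Cohomology commutes with products of coefficients, so **(1.4)** gives

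$$(2)\qquad H^1(D,J_j)=H^2(D,J_j)=0 .$$

By (2) and **(0.1)**, the action $\theta_j$ extends to $I_{j+1}$. Doing this for $j=1,2,\dots$ gives an action on $I=\bigcup I_j$.

For uniqueness, suppose that two extensions of $\theta_1$ agree on $I_j$. By (2) and **(0.1)**, they are conjugate on $I_{j+1}$ by an element of $1+J_j$. Extend this element to an endomorphism $g_j$ of $I$. Then $g_j$ is the identity on $I_j$, and it is an automorphism since $I=E(I_1)$. After conjugating the first action by $g_j$, the two actions agree on $I_{j+1}$. Starting from $j=1$, we obtain automorphisms $g_1,g_2,\dots$. The products $g_1\cdots g_m$ are eventually constant on each $I_j$, and their limit is the required automorphism. ∎

**3.3. Theorem.** *Let $\mathcal A$ be a length category of characteristic $p$, and $\lambda$ a weight on it.*

(i) *There are a Cohen ring $C$ of residue characteristic $p$ and an exact contravariant functor $F$ from $\mathcal A$ to $C$-modules such that $\ell(F(X))=\lambda(X)$ for all $X$.*

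(ii) *If $(C_1,F_1)$ and $(C_2,F_2)$ are two such pairs, then there are homomorphisms $C_i\to C$ to a Cohen ring of residue characteristic $p$ such that $C\otimes_{C_1}F_1\cong C\otimes_{C_2}F_2$.*

*Proof.* (i). By (C1), there is a division ring $K$ containing all the $K_T$. Let $D$ be a linear closure of $K$, and lift it to a Cohen ring $C$ by **(2.3)**. Let $I$ be the injective hull of the semisimple object in which the multiplicity of $T$ is the right $K_T$-dimension of $D^{\lambda(T)}$.

By **(3.2)**, the ring $C$ acts on $I$. The functor $F=\operatorname{Hom}(-,I)$ is exact and sends $T$ to the $C$-module $D^{\lambda(T)}$. The formula for the length follows by additivity.

(ii). This time let $K$ contain $\bar C_1$ and $\bar C_2$ as well as all the $K_T$. Choose $D$ and $C$ as before, and take homomorphisms $C_i\to C$ from **(2.4)**. The functor $C\otimes_{C_i}F_i$ is exact. It is therefore of the form $\operatorname{Hom}(-,I^{(i)})$, for an injective object $I^{(i)}$ with an action of $C$.

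Since $p$ annihilates $T$, the module $F_i(T)$ is a $\bar C_i$-$K_T$-bimodule of left dimension $\lambda(T)$. By **(1.3)**(ii),

$$\operatorname{Hom}(T,I^{(i)})\cong D\otimes_K\big(K\otimes_{\bar C_i}F_i(T)\big)\cong D^{\lambda(T)}$$

as $D$-$K_T$-bimodules. So the socles of $I^{(1)}$ and $I^{(2)}$ are isomorphic, compatibly with the actions. Extending this isomorphism to the injective hulls, we get two actions of $C$ on one object $I$. Both extend the action $\theta_1$ of **(3.2)**, and hence they are conjugate. ∎

*Remark.* Applied to $\mathcal A^{\rm op}$ with $\lambda=\ell$, the theorem gives a covariant exact functor from $\mathcal A$ to $C$-modules which preserves length, and is therefore faithful. No finiteness is required of the $\operatorname{Hom}$ or $\operatorname{Ext}$ groups of $\mathcal A$.

## 4. RANK FUNCTIONS AND EMBEDDINGS

**4.1. Definition.** Let $R$ be a non-zero ring. A *Sylvester rank function* on $R$ is a non-negative real function $\rho$ on the isomorphism classes of finitely presented $R$-modules such that

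(S1) $\rho(R)=1$ and $\rho(X\oplus Y)=\rho(X)+\rho(Y)$;

(S2) $\rho(Z)\le\rho(Y)\le\rho(X)+\rho(Z)$ for every exact sequence $X\to Y\to Z\to0$.

It is *faithful* if $\rho(R/Ra)<1$ for every $a\neq0$.

A *Cohen representation* of $R$ of length $n$ is a finite family $(C_p,N_p)$, indexed by distinct values of $p$. Here $C_p$ is a Cohen ring of residue characteristic $p$, each $N_p$ is a non-zero $C_p$-$R$-bimodule, and $\sum_p\ell_{C_p}(N_p)=n$. Such a representation defines a Sylvester rank function

$$(4.1.1)\qquad \rho(X)=\frac1n\sum_p\ell_{C_p}(N_p\otimes_RX).$$

Two representations $(C_p,N_p)$ and $(C_p',N_p')$ are *equivalent* if the same $p$ occur in both and, for each of these, $C_p$ and $C_p'$ map to a Cohen ring $C_p''$ of residue characteristic $p$ such that

$$C_p''\otimes_{C_p}N_p\cong C_p''\otimes_{C_p'}N_p'$$

as bimodules. Equivalent representations define the same rank function, since extension of scalars preserves length.

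**4.2. Notation.** We recall how a rank function gives rise to a length category; the construction is that of [**CB 2**]. Let $\rho$ take values in $\frac1n\mathbb Z$.

For a finitely presented module $X$, let $h_X=\operatorname{Hom}_R(X,-)$, viewed as an additive functor on finitely presented modules. The cokernels of morphisms between such functors form an abelian category $\mathcal F$, with pointwise kernels and cokernels, in which the $h_X$ are projective [**Aus**]. Every $\Psi\in\mathcal F$ has a resolution

$$(4.2.1)\qquad 0\to h_Z\to h_Y\to h_X\to\Psi\to0,$$

coming from an exact sequence $X\to Y\to Z\to0$. Put

$$\lambda(\Psi)=n\big(\rho(X)-\rho(Y)+\rho(Z)\big).$$

This integer is independent of the resolution by SCHANUEL's lemma and (S1). It is additive on short exact sequences by the horseshoe lemma, and it is non-negative by (S2).

The objects with $\lambda=0$ therefore form a Serre subcategory. Let $\mathcal A_\rho$ be the quotient category. On it, $\lambda$ is additive, and positive on non-zero objects. Hence $\mathcal A_\rho$ is a length category with weight $\lambda$. Every object is a subquotient of a finite power of $h_R$, so the simple objects are the finitely many composition factors of $h_R$.

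**4.3. Theorem.** *For every non-zero ring $R$ and every $n\ge1$, formula (4.1.1) defines a bijection between the equivalence classes of Cohen representations of $R$ of length $n$ and the Sylvester rank functions on $R$ with values in $\frac1n\mathbb Z$.*

*Proof.* Let $\rho$ be such a function. Write $\mathcal A_\rho$ as the direct sum of its finitely many non-zero components of characteristic $p$. For each component, take $(C_p,F_p)$ as in **(3.3)**(i), and extend $F_p$ by zero to the other components.

The covariant functor $X\mapsto F_p(h_X)$ is additive and preserves cokernels. It is therefore isomorphic to $N_p\otimes_R-$, where $N_p$ is the non-zero $C_p$-$R$-bimodule $F_p(h_R)$. Thus

$$\sum_p\ell(N_p\otimes_RX)=\lambda(h_X)=n\rho(X).$$

Taking $X=R$ shows that this representation has length $n$. This proves surjectivity.

For injectivity, let $(C_p,N_p)$ be any representation of length $n$ defining $\rho$. If $p$ is a prime, then $p^n$ annihilates $N_p$ and acts invertibly on the other components. Hence

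$$\ell(N_p\otimes_RX)=n\rho(X/p^nX),$$

where an absent component is read as zero. So $\rho$ determines the contribution of each prime to (4.1.1), and by subtraction also that of $p=0$. We may therefore assume that there is a single component $(C,N)$.

For $\Psi\in\mathcal F$, let $F(\Psi)$ be the $C$-module of natural transformations from $\Psi$ to $N\otimes_R-$. By YONEDA's lemma and the right exactness of the tensor product, (4.2.1) yields an exact sequence

$$0\to F(\Psi)\to N\otimes_RX\to N\otimes_RY\to N\otimes_RZ\to0 .$$

This shows that $\operatorname{Ext}^1(\Psi,N\otimes_R-)=0$ in the category of all additive functors, so $F$ is exact. It also shows that $\ell(F(\Psi))=\lambda(\Psi)$. Hence $F$ induces an exact functor on $\mathcal A_\rho$. For $T$ simple, $F(T)$ is both a non-zero $C$-module of finite length and a vector space over $K_T$. So $\mathcal A_\rho$ has characteristic $p$, and $(C,F)$ is a pair as in **(3.3)**(i).

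A second representation $(C',N')$ defining $\rho$ gives a second such pair. By **(3.3)**(ii), the two functors become isomorphic after extension of scalars. Evaluating at $h_R$, and using naturality for the endomorphisms of $h_R$, we obtain the required isomorphism of bimodules. ∎

*Remark.* If $R$ is an algebra over a field of characteristic $p$, then there is only one component and $pN_p=0$. A representation then gives a homomorphism $R\to M_n(\bar C_p)$, and we recover SCHOFIELD's theorem.

**4.4. Lemma.** *Let $N$ be a module of length $n\ge1$ over a Cohen ring $C$. Then $\operatorname{End}_C(N)$ is Artinian on both sides, and it is a subring of a quasi-Frobenius ring of length at most $2n^2$.*

*Proof.* For $p=0$ the ring is $M_n(C)$, so let $p>0$. We have $N\cong C\otimes G$ for an abelian group $G$ of order $p^n$. Let $\Lambda=\operatorname{End}(G)$, a ring of order at most $p^{n^2}$. Since $C$ is flat over $\mathbb Z$, we have $\operatorname{End}_C(N)\cong C\otimes\Lambda$.

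Let $B=\Lambda\oplus\operatorname{Hom}(\Lambda,\mathbb Z/p^n)$ be the trivial extension, in which the second summand is an ideal of square zero. Put $t(a,f)=f(1)$. The pairing $(x,y)\mapsto t(xy)$ identifies $B$ with $\operatorname{Hom}(B,\mathbb Z/p^n)$.

The ring $Q=C\otimes B$ contains $C\otimes\Lambda$. Both have length at most $2n^2$ as left and as right $C$-modules, so both are Artinian on both sides. By flatness of $C$ once more, the homomorphism of left $Q$-modules

$$Q\longrightarrow\operatorname{Hom}_{C/p^nC}(Q,\,C/p^nC),\qquad y\mapsto\big(x\mapsto(1\otimes t)(xy)\big)$$

is bijective. Its target is coinduced from an injective $C/p^nC$-module, and is therefore injective. Hence $Q$ is quasi-Frobenius. ∎

Together, **(4.3)** and **(4.4)** show that every rank function with bounded denominators is the pull-back of a rank function on a two-sided Artinian ring, namely $\prod_p\operatorname{End}_{C_p}(N_p)$.

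**4.5. Theorem.** *For a non-zero ring $R$, the following are equivalent.*

(i) *$R$ is a subring of a left Artinian ring.*

(ii) *$R$ is a subring of a right Artinian ring.*

(iii) *$R$ is a subring of a quasi-Frobenius ring.*

(iv) *$R$ is a subring of the endomorphism ring of a module of some finite length $n$, over some ring.*

(v) *$R$ has a faithful Sylvester rank function with values in $\frac1n\mathbb Z$, for some $n$.*

*If* (iv) *or* (v) *holds for a given $n$, then the ring in* (iii) *can be chosen of length at most $2n^2$.*

*Proof.* Clearly (iii) implies (i). Taking the regular module shows that (i) implies (iv).

Assume (iv), with module $N$. Then $\rho(X)=\ell(N\otimes_RX)/n$ is a Sylvester rank function. It is faithful because $N\otimes_RR/Ra=N/Na$. This gives (v).

Assume (v), and let $(C_p,N_p)$ be a representation defining $\rho$, as in **(4.3)**. If $a\in R$ annihilates every $N_p$, then $\rho(R/Ra)=1$, so $a=0$. Thus $R$ embeds in $\prod_p\operatorname{End}_{C_p}(N_p)$. By **(4.4)**, this product lies in a quasi-Frobenius ring of length at most $\sum_p2\ell(N_p)^2\le2n^2$. This gives (iii).

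Finally, (iii) holds for $R$ exactly when it holds for $R^{\rm op}$. The equivalence of (i) and (iii) for $R^{\rm op}$ is therefore the equivalence of (ii) and (iii) for $R$. ∎

**4.6. Corollary.** *Every left or right Artinian ring of length $n$ on that side is a subring of a quasi-Frobenius ring of length at most $2n^2$. The same holds for the endomorphism ring of any module of length $n$.* ∎

## 5. A COUNTEREXAMPLE FOR THE REGULAR MODULE

Over a simple Artinian ring, all non-zero modules of finite length define the same rank function. For an algebra over a field one may thus always use the regular module of the target ring, and that ring is a full matrix ring. Neither feature survives in general. We show this with a finite ring which BERGMAN used in [**Ber**] as an example of a ring not embeddable in matrices over a commutative ring.

**Counterexample.** Let $p$ be a prime, let $G=\mathbb Z/p\oplus\mathbb Z/p^2$, and let $R=\operatorname{End}(G)$, acting on the right. Then $G$ is a Cohen representation of length $3$ over the $p$-adic integers. Let $\rho$ be its rank function.

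Let $e\in R$ be the projection onto $\mathbb Z/p$. Let $u$ be the injection $\mathbb Z/p\to\mathbb Z/p^2$ sending $1$ to $p$, and let $v$ be the reduction map $\mathbb Z/p^2\to\mathbb Z/p$, both extended by zero to $G$. Then

$$u=eu,\qquad v=ve,\qquad vu=p,\qquad pe=0 .$$

We claim that there is no homomorphism from $R$ to a non-zero left Artinian ring $S$ with $\rho(X)=\ell(S\otimes_RX)/\ell(S)$ for all $X$. Suppose there were. Taking $X=R/Ra$ gives

$$\ell(Sa)/\ell(S)=\ell(Ga)/3\qquad(a\in R).$$

Hence $Se$, $Su$ and $Sv$ all have the same positive length. Since $Sv\subset Se$, we get $e=sv$ for some $s\in S$. But then, in $S$,

$$u=e\cdot e\cdot u=esvu=(pe)s=0,$$

a contradiction.

Furthermore, every homomorphism from $R$ to a matrix ring over a local ring $L$ kills the non-zero element $p$. If $e$ maps to zero, then so do $u$ and $p=vu$. Otherwise $e$ maps to the projection onto a non-zero free $L$-module, and $pe=0$ forces $pL=0$. So $R$ embeds in no product of matrix rings over local rings. In particular, the modules $N_p$ in **(4.3)** cannot in general be taken free over a quotient of $C_p$.
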